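\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\An}{\mathscr{A}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\UU}{\mathscr{U}}
\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}

\begin{document}

\title[The onset of strange attractors]{The onset of strange attractors in
periodically-kicked degenerate Hopf bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate Hopf bifurcation, rank one map, Misiurewicz map, period doubling}

\begin{abstract}
We determine how hard a weakly damped spiral sink must be kicked in order to
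become chaotic. Near a degenerate Hopf bifurcation with damping $\mu$ and twist
$\beta_0$, consider periodic kicks of size $L\mu^{\rho}$. We prove that there is a
universal constant $\la_*\in[7/4,2)$ with the following property for all
$\rho\in(1/4,1/2)$. If $|\beta_0|L>\la_*$, then strange attractors with SRB
measures occur for a positive-measure set of $\mu$ accumulating at $0$. If
$|\beta_0|L<\la_*$, then for every small $\mu$ all recurrence is periodic. The
range of exponents is optimal. Ott had obtained strange attractors for
$\rho\in(3/8,1/2)$ and $L$ sufficiently large.
\end{abstract}

\maketitle

\section{Introduction}

Shear can turn a weakly stable structure into a strange attractor when the
system is forced. Rigorous results of this kind usually assume that the shear,
or the forcing, exceeds some large and unspecified constant. The purpose of
this paper is to find the exact threshold in one basic example, and to describe
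the dynamics on both sides of it.

The example is the spiral sink near a degenerate Hopf bifurcation, introduced in
this context by Ott~\cite{O}. The sink has damping $\mu$ and twist $\beta_0\neq0$.
It receives a kick of size $L\mu^{\rho}$, relaxes to the scale $\mu^{1-\rho}$, and
is kicked again. Ott proved that if $\frac38<\rho<\frac12$ and $|\beta_0|L$ is
sufficiently large, then there are strange attractors for a set of $\mu$ of
positive measure. We improve both hypotheses as far as they can be improved.
The exponent may be any number in $(\frac14,\frac12)$, and the result is false
for $\rho\le\frac14$. The product $|\beta_0|L$ need only exceed a universal
constant $\la_*<2$, and below $\la_*$ there is no chaos at all.

The strange attractors come from the theory of rank one maps of Wang and
Young~\cite{WY01,WY08,WY13}. Our argument has three steps.
\begin{enumerate}[(1)]
\item Linearize the sink, with estimates uniform in $\mu$, and show that the
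kicked system has the singular limit $x\mapsto a+\la\cos x$, where
$\la=|\beta_0|L$, throughout the range $\frac14<\rho<\frac12$.
\item Show that the values of $\la$ for which this map has positive entropy for
some $a$ form a half-line, and that below the half-line every map has finitely
many periodic points.
\item For each $\la$ in the half-line, find a Misiurewicz parameter that unfolds
transversally in $a$.
\end{enumerate}
Step (2) is the main difficulty. It is a monotonicity statement for the whole
period-doubling cascade, so it involves infinitely many transversality
conditions. We obtain them all from one observation: for maps with negative
Schwarzian derivative, concavity survives period-doubling renormalization at the
critical value. As a consequence, a cone of positive increasing vector fields is
preserved at every level of the cascade. The idea of using such a cone is due to
Eckmann and Epstein~\cite{EE}, who applied it to the linearized renormalization
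operator at its fixed point. Levin, Shen, and van Strien~\cite{LSS} prove
transversality in many families by a different, complex-analytic method. We also
use a density theorem of Kozlovski~\cite{K}. In step (3) we move from a possibly
tangential parameter to a nearby transversal one; this is an elementary instance
of a principle familiar from~\cite{ALM}. The angular coordinate in step (1) is the
classical asymptotic phase~\cite{G}.

Rank one theory has been applied to kicked limit cycles and Hopf
bifurcations~\cite{WY02,WY03,OS}, to parabolic equations~\cite{LWY}, and to forced
homoclinic loops~\cite{WO}, in each case with a suitable parameter taken large.
For kicked limit cycles, Wang and Young~\cite{WY02} also describe the regime of
small shear, and Lin and Young~\cite{LY} explore the intermediate regime
numerically. For the Hopf normal form driven by white noise, Lian and
Zhang~\cite{LZ} have recently established a transition from nonexistence to
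existence of SRB measures as the shear varies. We know of no earlier sharp
threshold for the kicked problem.

Section~\ref{s:main} states the main theorem. Section~\ref{s:1d} carries out
steps (2) and (3). Section~\ref{s:r1} records what we need from rank one theory.
Section~\ref{s:proof} carries out step (1) and completes the proof.

\section{Periodically-kicked degenerate Hopf bifurcations}\label{s:main}

We use the setting of~\cite{O}. In polar coordinates the unforced system is
\begin{equation}\label{e:nf}
\left\{
\begin{aligned}
\dot r&=-\mu r+r^5g_\mu(r,\theta),\\
\dot\theta&=\omega+\gamma_\mu\mu+\beta_\mu r^2+r^4h_\mu(r,\theta).
\end{aligned}
\right.
\end{equation}
Here $\omega\ne0$, and $\gamma$, $\beta$, $g$, $h$ are $C^3$ in all their
arguments, including $\mu$, for small $\mu\ge0$ and $r\ge0$. Let $\widehat F_t$ be
the flow. Fix $L>0$, $K>1$, and $0<\rho_2<\rho_1$, and set
\[
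A=L\mu^{\rho_2},\qquad s=\mu^{\rho_1}.
\]
Identifying the plane with $\mathbb C$, define the kick, the annulus, and the
relaxation time $\tau=\tau(\mu)$ by
\[
\kappa(w)=w+iA,\qquad \An=\{K^{-1}s\le r\le Ks\},\qquad (A-Ks)e^{-\mu\tau}=s.
\]
We study the map $T_\mu=\widehat F_{\tau}\circ\kappa$ on $\An$.

The threshold is defined in terms of one-dimensional maps:
\begin{equation}\label{e:lastar}
\la_*=\inf\{\la>0:\ x\mapsto a+\la\cos x\text{ has positive entropy for some }a\in\RR\}.
\end{equation}
Here entropy means topological entropy on the invariant interval $[a-\la,a+\la]$.

We say that $T_\mu$ \emph{admits a strange attractor in $R$} if $R\subset\An$ is a
compact region, $T_\mu(R)\subset R$, and $T_\mu|R$ has properties (SA1)--(SA3) of
Section~\ref{s:r1}. These include a positive Lyapunov exponent almost everywhere
in $R$, SRB measures whose basins fill $R$ up to a null set, the central limit
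theorem, and exponential decay of correlations. Property (SA4) is uniqueness and
mixing of the SRB measure.

\begin{theorem}\label{t:main}
The constant $\la_*$ satisfies $\frac74\le\la_*<2$. Suppose that $\beta_0\ne0$,
$\rho_2\in(\frac14,\frac12)$, and $\rho_1+\rho_2=1$. Put $\la=|\beta_0|L$. Then
$T_\mu(\An)\subset\An$ for all small $\mu>0$, and the following hold.
\begin{enumerate}[(1)]
\item If $\la<\la_*$, there exist $\mu_0>0$ and $N$ such that for every
$\mu\in(0,\mu_0]$, the limit set of every forward orbit in $\An$ consists of
periodic points of period at most $N$. In particular, $T_\mu$ has zero
topological entropy and no SRB measure.
\item If $\la>\la_*$, there is a set $\Delta$, meeting every interval
$(0,\tilde\mu]$ in positive Lebesgue measure, such that $T_\mu$ admits a strange
attractor in a region $R\subset\An$ for all $\mu\in\Delta$.
\item In \textup{(2)} one can take $R=\An$ if $\la_*<\la\le2$. One can also take
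$R=\An$ if $\la$ is sufficiently large, and then \textup{(SA4)} holds as well.
\end{enumerate}
\end{theorem}

\begin{remark}
The interval $(\frac14,\frac12)$ cannot be enlarged. The setting itself requires
$\rho_2<\rho_1$, that is, $\rho_2<\frac12$. For the other endpoint take $g\equiv1$,
so that $r$ increases along every orbit in $\{r>\mu^{1/4}\}$. If $\rho_2<\frac14$,
or if $\rho_2=\frac14$ and $L>1$, then $\kappa(\An)$ lies in this set for small
$\mu$, and no point of $\An$ returns to $\An$.
\end{remark}

\begin{remark}
We make no claim at $\la=\la_*$. For intermediate values $\la>2$ we do not
exclude other attractors in $\An\setminus R$. Numerical iteration suggests that
$\la_*\approx1.92$; this value is not used.
\end{remark}

\section{Locating the onset of chaos}\label{s:1d}

We parametrize the cosine family by the critical value $v=a+\la$ and write
\[
f(x)=f_{v,\la}(x)=a+\la\cos x=v-\la(1-\cos x).
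\]
This map has negative Schwarzian derivative.

\begin{definition}[\cite{WY01}]\label{d:mis}
A $C^3$ map of an interval or circle is a \emph{Misiurewicz map} if its critical
points are nondegenerate, its Schwarzian derivative is negative elsewhere, all its
periodic orbits are repelling, and the forward orbits of its critical values stay
a positive distance from the critical set. A one-parameter family through such a
map is \emph{transversal} if each critical value has a different velocity from its
continuation, the point with the same itinerary.
\end{definition}

\begin{theorem}\label{t:1d}
We have $\frac74\le\la_*<2$.
\begin{enumerate}[(1)]
\item If $\la<\la_*$, then $f_{v,\la}$ has finitely many periodic points for every $v$.
\item If $\la>\la_*$, there exist $v^*$ and a compact interval $I\subset(-\pi,\pi)$
with $0\in\inte I$ such that $f_{v^*,\la}(I)\subset\inte I$, the map
$f_{v^*,\la}|I$ is Misiurewicz, and the family $v\mapsto f_{v,\la}$ is transversal
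at $v^*$. If $\la\le2$, we may also require $f_{v^*,\la}(\RR)\subset\inte I$.
\end{enumerate}
\end{theorem}

We use three standard facts~\cite{BC,dMvS}. An interval map has positive entropy
if and only if it has a period that is not a power of $2$. If $H$ has negative
Schwarzian derivative, then so do its iterates, and $|H'|^{-1/2}$ is convex on
every interval without critical points. Finally, by Singer's theorem, each
nonrepelling cycle of such an interval map attracts a critical point or an
endpoint.

\subsection{The general result}\label{ss:gen}

\begin{lemma}\label{l:schw}
Suppose that $G$ has negative derivative and negative Schwarzian derivative on
$(c,b]$, and that $G(c)=b$ and $G(b)<c$. Define $c<p<c'<b$ by $G(p)=p$ and
$G(c')=c$. Then $G'(p)<-1$, and $G^2(x)-x$ has the sign of $x-p$ on $[c,c']$.
\end{lemma}

\begin{proof}
The map $H=G^2$ has positive derivative on $(c,c')$, and $H(c)<c$, $H(p)=p$,
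$H(c')>c'$. By convexity of $(H')^{-1/2}$, the set $\{x\in(c,c'):H'(x)>1\}$ is an
interval. By the mean value theorem it has points on both sides of $p$, so it
contains $p$. The function $H(x)-x$ increases on this interval and is
nonincreasing on either side of it. Its signs at $c$ and $c'$ give the result.
\end{proof}

A \emph{fold} is an analytic map $G$ of an interval $J=[e,b]$ into itself that has
negative Schwarzian derivative and a single critical point $c\in(e,b)$, which is
nondegenerate and satisfies $G(c)=b$. When $G(b)<c$, we let $p$ and $c'$ be as in
Lemma~\ref{l:schw}. Each fold satisfies exactly one of the following.
\begin{enumerate}
\item[(S)] $G(b)\ge c$. Then $G$ is decreasing on the invariant interval $[c,b]$
and increasing on $[e,c]$, so all periods are at most $2$.
\item[(C)] $G(b)<c$ and $G^2(b)\le p$. Then $G^2$ maps both $[p,c']$ and $[c',b]$
over $[p,b]$, so $G$ has positive entropy.
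\item[(R)] $G(b)<c$ and $G^2(b)>p$. Then $G^2|[p,b]$ is a fold with critical point
$c'$. A cycle of $G$ of period greater than $1$ cannot stay in $[e,c)$, so it meets
$(p,b]$, and its period is twice a period of $G^2|[p,b]$.
\end{enumerate}
Starting from $G_0=G$ and iterating (R) as long as possible gives folds
$G_n=G^{2^n}$ on $J_n=[p_{n-1},b]$, with critical points $c_n$ and fixed points
$p_n$. We say that $G$ has \emph{type} $S_n$ or $C_n$ if the process stops at $G_n$
with (S) or (C), and type $\infty$ if it never stops.

In type $S_n$ the periods are bounded. In type $\infty$ they are all powers of $2$,
and the critical orbit does not converge to a cycle. Indeed, for every $n$ the
$G_n$-orbit of $b$ alternates between $[G_{n+1}(b),b]$ and $[G_n(b),p_n]$, which are
disjoint. Thus the entropy is positive exactly for the types $C_n$.

In a family of folds, let $P_n$ be the open set of parameters for which $G_n$ is
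defined. Put
\[
u_n=G_n(b)-c_n\ \text{ on }P_n,\qquad w_n=G_n^2(b)-p_n\ \text{ on }P_n\cap\{u_n<0\}.
\]
\emph{The union of the types $S_n$ is open.} This is clear near a parameter with
$u_n>0$. Near a parameter with $u_n=0$, those with $u_n<0$ have $c_{n+1}$ close to
$b$. Hence $|(G_n^2)'|<1$ on $[c_{n+1},b]$, so $G_n^2(b)>c_{n+1}>p_n$ and the type is
$S_{n+1}$.

\begin{definition}
Let $G$ be a fold and $\eta$ a $C^1$ function on $J$. The pair $(G,\eta)$ is
\emph{positive} if $G''\le0$, $\eta>0$, and $\eta'\ge0$ on $[G(b),b]$.
\end{definition}

\begin{lemma}[Invariance of the cone]\label{l:cone}
Let $(G,\eta)$ be positive, with $G(b)<c$. Put $H=G^2$ and
$\hat\eta=\eta+(\eta\circ G)/G'$. Then $H''\le0$, $\hat\eta>0$, and $\hat\eta'\ge0$ on
$[p,b]$.
\end{lemma}

\begin{proof}
We have $H''=(G''\circ G)(G')^2+(G'\circ G)G''$. On $[c',b]$ both terms are
nonpositive, because $G$ maps this interval onto $[G(b),c]$, where $G'\ge0$. At
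the fixed point, Lemma~\ref{l:schw} gives
\[
H''(p)=G''(p)\,G'(p)\,(G'(p)+1)\le0 .
\]
So the convex function $(H')^{-1/2}$ has nonnegative derivative at $p$, and
therefore on $[p,c')$. This proves that $H''\le0$ on $[p,b]$.

For $x\in[p,b]$ we have $G(x)\le x$ and, by concavity, $G'(x)\le G'(p)<-1$. Hence
$\hat\eta(x)>\eta(x)-\eta(G(x))\ge0$. Finally,
\[
\hat\eta'=\eta'+\eta'\circ G-(\eta\circ G)\,G''/(G')^2\ge0. \qedhere
\]
\end{proof}

\begin{proposition}[Monotonicity of the cascade]\label{p:mono}
Let $t\mapsto G$ be a $C^1$ path in an analytic family of folds with critical point
$0$. Suppose that for each $t$ we have $\partial_tG=\eta\circ G$, where $\eta=\eta_t$
and $(G,\eta)$ is positive. Then the type is a nondecreasing function of $t$ for
the order
\[
S_0<S_1<S_2<\dots<\infty<\dots<C_2<C_1<C_0 .
\]
\end{proposition}

\begin{proof}
We suppress $t$, and set $\eta_0=\eta$ and $\eta_{n+1}=\eta_n+(\eta_n\circ G_n)/G_n'$
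on $[p_n,b]$. By Lemma~\ref{l:cone}, $(G_n,\eta_n)$ is positive for $t\in P_n$.

For a moving point $x=x(t)$, write $x^\circ=\dot x-\eta(x)$. The chain rule gives
$G(x)^\circ=G'(x)(x^\circ+\eta(x))$, and by induction
\begin{equation}\label{e:vel}
G_n(x)^\circ=G_n'(x)\,\bigl(x^\circ+\eta_n(x)\bigr).
\end{equation}
Since $b=G(0)$, we have $b^\circ=0$. Since $c_0=0$, we have $c_0^\circ=-\eta_0(c_0)$.
Applying \eqref{e:vel} to $G_n(c_{n+1})=c_n$ then gives $c_n^\circ=-\eta_n(c_n)$ for all
$n$. When two moving points $x$ and $y$ coincide, $\dot x-\dot y=x^\circ-y^\circ$.

Suppose that $u_n=0$ at some time. Then $G_n$ is concave, maps $[c_n,b]$ onto
itself, and has $G_n'(c_n)=0$. So $G_n'(b)<-1$, and
\[
\dot u_n=G_n'(b)\eta_n(b)+\eta_n(c_n)<0 .
\]

Suppose next that $w_n=0$ at some time. Write $H=G_n^2$, $p=p_n$, and
$\vartheta=(c_{n+1}-p)/(b-p)$. The concave map $H$ sends $p$, $c_{n+1}$, $b$ to $p$,
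$b$, $p$ and has zero derivative at $c_{n+1}$. Hence $H'(p)>1/\vartheta$ and
$H'(b)<-1/(1-\vartheta)$. Applying \eqref{e:vel} to $H(p)=p$ gives
$p^\circ=-\eta_{n+1}(p)/(1-1/H'(p))$. Therefore
\[
\dot w_n=H'(b)\eta_{n+1}(b)+\frac{\eta_{n+1}(p)}{1-1/H'(p)}
<\frac{\eta_{n+1}(p)-\eta_{n+1}(b)}{1-\vartheta}\le0 .
\]

A $C^1$ function on an interval whose derivative is negative at each zero has at
most one zero, and changes there from positive to negative. So if $P_n$ is an
interval, it splits into three consecutive, possibly empty, intervals: the
parameters of type $S_n$, the set $P_{n+1}$, and the parameters of type $C_n$.
Induction on $n$ finishes the proof.
\end{proof}

\subsection{The cosine family}\label{ss:cos}

Let $0<v<\pi$. Write $x_j=f^j(0)$ and
\[
b=-x_2=\la(1-\cos v)-v,\qquad d=v-x_3=\la(1-\cos b),\qquad \Phi=-f\circ f .
\]
Let $q$ be the fixed point of $f$ in $(0,v)$, and define
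\[
\UU=\{(v,\la):0<v<\pi,\ 0<b\le q\},\qquad
\DD=\{(v,\la):0<v<\pi,\ b>0,\ \la\le2\}.
\]
The map $\Phi$ is conjugate to $f^2$ by $x\mapsto-x$. For parameters in $\UU$, the
interval $[-b,v]$ is $f$-invariant, and $\Phi|[-q,b]$ is a fold with critical point
$0$ and $\Phi(b)=-x_4$. The type of the parameter means the type of this fold.
Lemma~\ref{l:schw}, applied to $f$, gives $x_4\le b$. Moreover
$b-\Phi(b)=f(x_3)-f(v)\le\la d$, so
\begin{equation}\label{e:small}
\Phi(b)\ge b-\tfrac12\la^2b^2 .
\end{equation}
In particular, the type is $S_0$ if $b\le2/\la^2$.

\begin{lemma}\label{l:conc}
On $\DD$ we have $b<1.115$, $d<1.12$, $v>b+1$, and $x_3>\max\{1,b\}$. In particular
$\DD\subset\UU$. Moreover, $\Phi''<0$ on $[-b,b]$.
\end{lemma}

\begin{proof}
We have $0<b\le B(v):=2(1-\cos v)-v\le v^2-v$, so $v>1$. On $[1,\pi]$, elementary
calculus gives
\begin{gather*}
B(v)\le B(5\pi/6)<1.115,\qquad v-B(v)\ge2\cos1>1,\\
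v-2B(v)\ge3\bigl(\pi-\arcsin\tfrac34\bigr)-4-\sqrt7>0.23 .
\end{gather*}
Thus $b<1.115$, $\cos b>0.44$, $d<1.12$, and $v>b+1$. Since $x_3=v-d$, we also get
\[
x_3>1+b-b^2,\qquad x_3>2b+2\cos b-1.77 .
\]
The last expression increases with $b$. We use the first bound in the first row
of the following table and the second bound in the other rows.
\[
\begin{array}{c|c|c|c}
\text{range of }b&\text{lower bound }\chi\text{ for }x_3&\tan\chi&2\sin b\tan b\\ \hline
(0,\,0.8]&1&>1.55&<1.48\\
{[0.8,\,1]}&1.22&>2.73&<2.63\\
{[1,\,1.115]}&1.31&>3.74&<3.67
\end{array}
\]
In each row $x_3>\max\{1,b\}$, and $f(b)=x_3>b$ means that $b<q$. For $|x|\le b$ and
$y=f(x)\in[x_3,v]$,
\[
\Phi''(x)=\la^2\bigl(\la\cos y\sin^2x-\sin y\cos x\bigr).
\]
This is negative if $y\ge\pi/2$. If $y<\pi/2$, it is negative because the table
gives $\tan y>2\sin b\tan b\ge\la\sin^2x/\cos x$.
\end{proof}

Next we find a direction in parameter space that increases $\la$ and lies in the
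cone. Along a path with $\dot\la=1$ and $\dot v=k/\la$ we have
$\partial_tf=(f-y_0)/\la$, where $y_0=v-k$. Hence $\partial_t\Phi(x)=E(f(x))$, where
\[
\la E(y)=y_0-f(y)+\la(y-y_0)\sin y,\qquad E'(y)=2\sin y+(y-y_0)\cos y .
\]
The map $-f$ is an increasing diffeomorphism from $[q,v]$ to $[-q,b]$ that takes
$[x_3,v]$ to $[\Phi(b),b]$. So $\partial_t\Phi=\eta\circ\Phi$, with $\eta$ defined by
$\eta(-f(y))=E(y)$. By Lemma~\ref{l:conc}, at a point of $\DD$ the pair $(\Phi,\eta)$
is positive provided that
\begin{equation}\label{e:adm}
E(x_3)>0\qquad\text{and}\qquad E'>0\ \text{ on }[x_3,v].
\end{equation}

\begin{lemma}\label{l:dir}
At every point of $\DD$, condition \eqref{e:adm} holds for $k=\min\{d,\,2(\pi-v)\}$.
\end{lemma}

\begin{proof}
Note that $x_3\le y_0\le v$. Let $y\in[x_3,v]$. If $y<\pi/2$, then
$E'(y)\ge2\sin1-d>0$. If $y\ge\pi/2$, then $y-y_0\le k\le2(\pi-y)$, so
\[
E'(y)\ge2\sin(\pi-y)-2(\pi-y)\cos(\pi-y)>0 .
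\]
Since $y_0=x_3+d-k$ and $\la\sin x_3\le2$,
\[
\la E(x_3)=x_3-x_4+(d-k)(1-\la\sin x_3)\ge x_3-x_4-(d-k).
\]
If $k=d$, this is positive because $x_4\le b<x_3$. Otherwise $k=2u$, where
$u=\pi-v<0.56$. As $x_3-x_4=\la(\cos b-\cos x_3)$, the bound becomes
\[
\la E(x_3)\ge2u-\la(1-2\cos b+\cos x_3).
\]
Now $1-2\cos b<0.12$. Also $x_3>\pi-u-1.12$ gives $\cos x_3<\sin(u-0.45)<u-0.43$.
The bracket is therefore less than $u$, and $E(x_3)>0$.
\end{proof}

For $\la\le2$, all complicated dynamics takes place in $\DD$. To see this, note that
translation by $2\pi$ and the reflection $x\mapsto\pi-x$ change $a$ into $a+2\pi$ and
$\pi-a$. We may therefore assume that $|a|\le\pi/2$.

\begin{lemma}\label{l:red}
Let $\la\le2$ and $|a|\le\pi/2$. If $(v,\la)\notin\DD$, all periods of $f$ are at most
$4$. If $(v,\la)\in\DD$, every period of $f$ greater than $2$ is twice a period of
$\Phi|[-q,b]$.
\end{lemma}

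\begin{proof}
Put $Q(x)=\la(1-\cos x)$ and $v_-=a-\la$. Then $f(x)=v-Q(x)$,
$f(x\pm\pi)=v_-+Q(x)$, $0\le Q(x)\le x^2$, and $|Q'(x)|\le2|x|$. Consider a cycle of
period greater than $2$. It lies in $[v_-,v]$, and not in an interval on which $f$ is
monotone.

\emph{Case 1: $v<\pi$.} If $v_-<-\pi$, then $-\pi-v_-\le2-\pi/2<1$, so $f$ maps
$[v_-,-\pi]$ monotonically into itself and the cycle avoids this interval. The
cycle is not contained in $[-\pi,0]$, so it meets $(0,v]$. If $b\le0$, then $f$ maps
$[0,v]$ monotonically into itself, a contradiction. Hence $(v,\la)\in\DD$ and the
cycle lies in $[-b,v]$. It alternates between $[-b,q)$ and $(q,v]$, which proves the
claim.

\emph{Case 2: $v\ge\pi$.} Write $v=\pi+w'$ and $v_-=-w$. Then $0\le w'\le w$ and
$w+w'=2\la-\pi<0.86$. The cycle is not contained in $[0,\pi]$, and $f$ maps $[\pi,v]$
into $[-w,0]$. So the cycle meets $[-w,0]$. On that interval
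\[
f^2(x)=-w+Q(w'-Q(x))\in[-w,-w+w^2]\subset[-w,0].
\]
If $Q(w)\le w'$, then $f^2$ is increasing there. Otherwise let $t\in[0,w)$ satisfy
$Q(t)=w'$. Then $f^2$ is decreasing on $[-w,-t]$ and increasing on $[-t,0]$, and
\[
f^2(-w)+w\le(w^2-t^2)^2\le\tfrac{32}{27}w^3(w-t)\le w-t .
\]
So $[-w,-t]$ is $f^2$-invariant. In either situation the periods of $f^2|[-w,0]$ are
at most $2$.
\end{proof}

\begin{lemma}\label{l:24}
If $\la\ge2$ and $(2.4,\la)\in\UU$, then $u_0<0$ and $w_0<0$. In particular, the type
is $C_0$.
\end{lemma}

\begin{proof}
If $\la\ge2.1$, then $b>1.24$ and $f(1.24)<1$, so $b>q$. Hence $2\le\la<2.1$. Using the
monotonicity of $f$ on $[0,\pi]$ and the appropriate bound on $\la$ at each step, we
find successively
\[
b>1.0747,\quad x_3<1.353,\quad x_4>0.75,\quad x_5<1.864,\quad x_6>-0.31 .
\]
Thus $u_0=-x_4<0$ and $\Phi(x_4)=-x_6<x_4$. It follows that $x_4>p_0$, and so
$\Phi^2(b)=\Phi(x_4)<p_0$.
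\end{proof}

\subsection{The threshold}\label{ss:thr}

We use the following part of \cite[Theorem C]{K}. \emph{Consider an analytic family
of analytic unimodal maps of an interval, with nondegenerate critical point and
negative Schwarzian derivative, parametrized by an open interval. If the critical
orbits of two of its members are ordered differently, then Axiom A maps are dense
in the family.} The critical orbit of an Axiom A map converges to a cycle.

\begin{proof}[Proof of Theorem~\ref{t:1d}, except for part \textup{(2)}]
The point $(2.4,2)$ belongs to $\DD$, and the strict inequalities of
Lemma~\ref{l:24} persist when $\la$ is slightly decreased. So $\la_*<2$. By
Lemma~\ref{l:red}, $\la_*$ is then the infimum of $\la$ over the points of $\DD$ of
type $C_n$, $n\ge0$. If $\la\le\frac74$, then
\[
b\le\max_{0\le v\le\pi}\bigl(\tfrac74(1-\cos v)-v\bigr)<0.6529<\tfrac{32}{49}\le2/\la^2,
\]
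so the type is $S_0$ by \eqref{e:small}. Hence $\la_*\ge\frac74$.

Now let $(v,\la)\in\DD$ with $\la<\la_*$, and suppose that its type is $\infty$. Take
$k$ from Lemma~\ref{l:dir} and consider the line $t\mapsto(v+tk/\la,\la+t)$. Condition
\eqref{e:adm} is open, so Proposition~\ref{p:mono} applies for small $|t|$. For small
$t>0$ the type is thus at least $\infty$. It is not any $C_n$, because $\la+t<\la_*$.
So an open interval of values of $t$ has type $\infty$.

Follow the line backward. Both coordinates decrease, so it stays in $\DD$ until $b$
reaches $0$. Just before this happens, $\Phi(b)>0$ by \eqref{e:small}, whereas
$\Phi(b)<0$ at $t=0$. Kozlovski's theorem therefore applies to the maps $\Phi|[-q,q]$
along the line, rescaled to $[-1,1]$. It contradicts the existence of an interval
of type $\infty$.

So the type is some $S_n$. By Lemma~\ref{l:red}, the periods of $f_{v,\la}$ are bounded
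for every $v$. Since $f$ is bounded and analytic, it has finitely many periodic
points.
\end{proof}

\begin{lemma}\label{l:path}
For every $\la>\la_*$ there is a segment $[v_-',v_1]\times\{\la\}\subset\UU$ whose left
endpoint has type $S_0$ and whose right endpoint has type $C_n$ for some $n$.
\end{lemma}

\begin{proof}
Suppose first that $\la\le2$. Choose a point of $\DD$ of some type $C_n$ with second
coordinate less than $\la$. Flow it along the locally Lipschitz vector field
$(\dot v,\dot\la)=(k/\la,1)$ of Lemma~\ref{l:dir}. The trajectory stays in $\DD$ until
$\la=2$, because $0\le k\le2(\pi-v)$ and $\dot b=E(v)>0$. By
Proposition~\ref{p:mono}, it reaches a point $(v_1,\la)$ of type $C_j$ with $j\le n$.

Suppose next that $\la>2$. For small $v$ we have $b<0<q$. Let $v_1$ be the least
$v\in(0,2.4]$ at which $b=q$, if there is one; then $\Phi(b)=\Phi^2(b)=-q$, so the type
is $C_0$. If there is none, let $v_1=2.4$ and apply Lemma~\ref{l:24}.

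In both cases, take $v_-'$ slightly larger than the last zero of $b$ before $v_1$,
and apply \eqref{e:small}.
\end{proof}

\subsection{Locating Misiurewicz points}

\begin{proof}[Proof of Theorem~\ref{t:1d}\textup{(2)}]
Fix $\la>\la_*$, and let $[v_-',v_1]$ and $n$ be as in Lemma~\ref{l:path}.

\emph{Step 1: a zero of some $w_i$.} Let $v_0$ be the infimum of the parameters in
this interval that have one of the types $C_0,\dots,C_n$. It is a limit of parameters
of a single type $C_j$. Since the union of the types $S_i$ is open, $v_0$ has none of
those types, and $v_0>v_-'$. Let $i\le j$ be maximal with $v_0\in P_i$. Then
$u_i(v_0)<0$. Also $w_i(v_0)\le0$, by maximality if $i<j$ and by continuity if $i=j$.
Parameters slightly less than $v_0$ are not of type $C_i$, so they satisfy $w_i>0$.
Hence $w_i(v_0)=0$.

\emph{Step 2: a transversal critical relation.} For $v$ near $v_0$, write $H=G_i^2$,
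$p=p_i$, and $c'=c_{i+1}$. Since $H(b)<c'$, Lemma~\ref{l:schw} gives a fixed point
$\hat p\in(c',b)$ of $H$ with $H'(\hat p)<-1$. Let $\psi$ be the inverse of
$H|[p,c']$. By Lemma~\ref{l:schw} applied to $G_i$, we have $m:=H'(p)>1$, and
$\psi^l(\hat p)$ decreases to $p$ as $l\to\infty$.

Let $\phi$ be the Koenigs coordinate at $p$, so that $\phi(p)=0$, $\phi'(p)=1$, and
$\phi\circ H=m\phi$. It depends analytically on $v$. Fix $l_0$ so large that
$y=\psi^{l_0}(\hat p)$ lies in its domain, and set
\[
Z(v)=\frac{\phi(H(b))}{\phi(y)},\qquad N(v)=-\frac{\log Z(v)}{\log m(v)} .
\]
The function $Z$ is analytic, vanishes at $v_0$, and is positive just to the left of
$v_0$. If $\nu\ge1$ is the order of its zero, then as $v\uparrow v_0$ we have
$N(v)\to\infty$ and
\[
N'(v)=\frac{\nu}{(v_0-v)\log m(v)}+O\bigl(|\log(v_0-v)|\bigr)\longrightarrow\infty .
\]
So there is $v^*<v_0$, close to $v_0$, at which $N$ equals a positive integer $l$ and
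$N'\ne0$. Equivalently, $H(b)-\psi^{l}(y)$ has a simple zero at $v^*$.

At $v^*$, the orbit of $0$ under $f$ therefore lands on a repelling cycle. In
particular it never returns to $0$. For a suitable $M$, the map $-f^M$ takes the
critical value to $H(b)$, and takes the continuation of the critical value to
$\psi^l(y)$. It is a local diffeomorphism there, so the simple zero is precisely the
transversality condition.

\emph{Step 3: the interval.} At $v=v^*$, both endpoints of the invariant interval
$[-b,v]$ belong to the critical orbit. By Singer's theorem all cycles in $[-b,v]$ are
repelling. For small $\epsilon>0$, the interval $I=[-b-2\la\epsilon,\,v+\epsilon]$ lies
in $(-\pi,\pi)$ and satisfies $f(I)\subset\inte I$. Since $f\le v$, and $f$ maps
$[-b-2\la\epsilon,-b]$ into $(0,v]$, every cycle in $I$ lies in $[-b,v]$. Thus $f|I$ is a
Misiurewicz map.

If $\la\le2$, take $I=[-3,v+\epsilon]$ instead. As $\Phi(b)<0$, \eqref{e:small} gives
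$b>\frac12$, and so $v>\frac32$ by Lemma~\ref{l:conc}. Hence
$f(\RR)=[v-2\la,v]\subset\inte I$. For $x\in[-3,0]$ we have
$f(x)-x\ge v-B(|x|)>0$, with $B$ as in the proof of Lemma~\ref{l:conc}. So again every
cycle in $I$ lies in $[-b,v]$.
\end{proof}

\section{Theory of rank one attractors}\label{s:r1}

Let $X$ be a circle or a compact interval, let $Y$ be a compact interval with $1$ in
its interior, and let $M=X\times Y$. Consider embeddings $T_{a,n}:M\to M$, where
$n\in\mathbb N$ and $a$ ranges over an interval around $a^*$. The hypotheses are as
follows.
\begin{enumerate}
\item[\bf(G1)] \textbf{Singular limit.} The maps $(x,z,a)\mapsto T_{a,n}(x,z)$ are $C^3$,
and they converge in $C^3$ to a map $(x,z,a)\mapsto(F(x,z,a),1)$. If $X$ is an
interval, $F$ takes values in $\inte X$.
\item[\bf(G2)] \textbf{Distortion.} The ratio of the values of $|\det DT_{a,n}|$ at any
two points of $M$ is bounded, uniformly in $a$ and $n$.
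\item[\bf(G3)] \textbf{Misiurewicz point.} The map $F(\cdot,1,a^*)$ is Misiurewicz, and
the family $a\mapsto F(\cdot,1,a)$ is transversal at $a^*$.
\item[\bf(G4)] \textbf{Nondegeneracy.} At each critical point $c$ of $F(\cdot,1,a^*)$ we
have $\partial_zF(c,1,a^*)\ne0$.
\end{enumerate}

\begin{theorem}[Wang and Young \cite{WY01,WY02,WY08,WY13}]\label{t:wy}
Assume \textup{(G1)--(G4)}. For every sufficiently large $n$ there is a set of $a$ of
positive Lebesgue measure for which $T=T_{a,n}$ has the following properties.
\begin{enumerate}
\item[\bf(SA1)] $\limsup_{j\to\infty}\frac1j\log\|DT^j\|>0$ Lebesgue-almost everywhere in $M$.
\item[\bf(SA2)] $T$ has a finite, nonzero number of ergodic SRB measures, and
Lebesgue-almost every point of $M$ is generic for one of them.
\item[\bf(SA3)] For H\"older observables, each of these measures satisfies the central
limit theorem, and correlations decay exponentially on its mixing components under
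the corresponding power of $T$.
\end{enumerate}
\end{theorem}

The formulation by singular limits follows \cite{WY02} and \cite[Section 4]{O}. For the
interval case see also Theorem 8 of the preprint version of~\cite{WY01}. Under
additional expansion and covering conditions on the one-dimensional map
$F(\cdot,1,a^*)$, listed as (G6) in~\cite{O}, one also has the following.
\begin{enumerate}
\item[\bf(SA4)] $T$ has a unique SRB measure, and this measure is mixing.
\end{enumerate}

We quote one more result, from \cite[Section 5.3]{O}, which follows~\cite{WY02}.

\begin{proposition}\label{p:large}
Let $X=S^1$ and $F(x,z,a)=a+\la z\cos x$. For every sufficiently large $\la$ there is
$a^*$ such that, for any family with this singular limit satisfying \textup{(G1)} and
\textup{(G2)}, the conclusion of Theorem~\ref{t:wy} holds with \textup{(SA1)--(SA4)}.
\end{proposition}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

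Reflection in the imaginary axis commutes with $\kappa$ and changes the signs of
$\omega$ and $\beta_\mu$. We may therefore assume that $\omega>0$. Write
$\Omega=\omega+\gamma_\mu\mu$ and $\beta=\beta_\mu$.

\subsection{Degenerate Hopf bifurcation: linearizing coordinates}

Fix $c_0>0$ with $c_0\sup|g|\le\frac12$. We work in the region
\[
\mathscr R=\{(r,\theta,\mu):0<r^4\le c_0\mu,\ 0<\mu\le\mu_1\},
\]
with $\mu_1$ so small that $\omega/2\le\dot\theta\le2\omega$ there. In this region
$\dot r\le-\mu r/2$, so it is forward invariant. We say that a function is $O_3(\varrho)$ if
it is $C^3$ and its partial derivatives of orders $0$ to $3$ in the variables
$\ell=\log r$, $\theta$, and $m=\log\mu$ are bounded by a constant times $\varrho$.

\begin{lemma}\label{l:int}
Let $\varphi$ be $g$ or $h$, let $j\in\{4,6\}$, and let
$\mathcal I_j[\varphi](r,\theta,\mu)$ be the integral of $r^j\varphi$, with respect to
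time, along the forward orbit of $(r,\theta)$. Then
$\mathcal I_j[\varphi]=O_3(r^j/\mu)$ on $\mathscr R$.
\end{lemma}

\begin{proof}
Use $\theta$ as the independent variable. The orbit of $(r_0,\theta_0)$ solves
\[
\frac{d\ell}{d\theta}=-\mu P,\qquad
P=\frac{1-\mu^{-1}r^4g}{\Omega+\beta r^2+r^4h}.
\]
On $\mathscr R$ we have $P\ge1/(4\omega)$, $P=O_3(1)$, and
$\partial_\ell P=O(r^2+r^4/\mu)=O(r^2/\sqrt\mu)$. Put $\sigma=\mu(\theta-\theta_0)$. Then
$r\le r_0e^{-\sigma/(4\omega)}$, and consequently
\begin{equation}\label{e:var}
\int_{\theta_0}^\infty\mu|\partial_\ell P|\,d\theta=O(r_0^2/\sqrt\mu)=O(1).
\end{equation}

Keep $\theta$ and $\theta_0$ fixed, and let $\mathcal Y$ be a derivative of $\ell$ with
respect to $(\ell_0,m)$ of order $1$, $2$, or $3$. It satisfies
\[
\frac{d\mathcal Y}{d\theta}=-\mu(\partial_\ell P)\mathcal Y+\mu\mathcal Q,
\]
where $\mathcal Q$ is a polynomial in the derivatives of lower order, with bounded
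coefficients. By \eqref{e:var} and induction on the order, $\mathcal Y$ is bounded by a
polynomial in $\sigma$, uniformly in all parameters.

Now $\mathcal I:=\mathcal I_j[\varphi]=\int_{\theta_0}^\infty(r^j\varphi/\dot\theta)\,d\theta$,
and the integrand is $O_3(r^j)$. Its derivatives in $(\ell_0,m)$ up to order $3$ are thus
bounded by $r_0^je^{-j\sigma/(4\omega)}$ times a polynomial in $\sigma$. Differentiating
under the integral gives the required bounds on the derivatives of $\mathcal I$ that do
not involve the initial angle. Differentiating $\mathcal I$ along orbits gives
\[
\partial_\theta\mathcal I=\mu P\,\partial_\ell\mathcal I-r^j\varphi/\dot\theta .
\]
The remaining derivatives exist and satisfy the same bounds, by this identity and
induction on the number of $\theta$-derivatives.
\end{proof}

Define $U=\mathcal I_4[g]$ and $W=\beta\mu^{-1}\mathcal I_6[g]+\mathcal I_4[h]$. The time
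derivative of $\mathcal I_j[\varphi]$ along an orbit is $-r^j\varphi$. Hence
\eqref{e:nf} gives the exact identities
\begin{equation}\label{e:lin}
\frac d{dt}(\log r+U)=-\mu,\qquad
\frac d{dt}\Bigl(\theta+\frac{\beta r^2}{2\mu}+W\Bigr)=\Omega .
\end{equation}

\subsection{The singular limit}

Let $z=r/s$. Let $x=\theta-\pi/2$ if $\beta_0>0$, and $x=\theta-3\pi/2$ if $\beta_0<0$. In
these coordinates $\An=S^1\times[K^{-1},K]$.

\begin{proposition}\label{p:sing}
Let $\mathcal J$ be a compact interval of length at least $2\pi$. For large $n$ there are
$C^3$ diffeomorphisms $a\mapsto\mu_n(a)$ from $\mathcal J$ onto intervals that tend to $0$
and cover all small $\mu>0$, such that the maps $T_{a,n}=T_{\mu_n(a)}$ converge in
$C^3(\An\times\mathcal J)$ to
\[
T_{a,\infty}(x,z)=(a+\la z\cos x,\ 1).
\]
They are embeddings of $\An$ into itself, and they satisfy \textup{(G2)}.
\end{proposition}

\begin{proof}
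We compute with $x=\theta-\pi/2$ and obtain the limit $a+\beta_0Lz\cos x$. If $\beta_0<0$,
shifting both $x$ and $a$ by $\pi$ then gives the stated form. Put
\[
\ve=s/A=L^{-1}\mu^{1-2\rho_2},\qquad \delta=A^4/\mu=L^4\mu^{4\rho_2-1}.
\]
Both tend to $0$, exactly because $\frac14<\rho_2<\frac12$. We have $\mu=O(\ve)$ and
\[
As=L\mu,\qquad A^2/\mu=L/\ve,\qquad s^2/\mu=L\ve .
\]
For small $\mu$ the set $\{0<r\le2A\}$ lies in $\mathscr R$. There Lemma~\ref{l:int} gives
$U=O_3(\delta)$ and $W=O_3(\delta/\ve)$. On $\{r\le2s\}$ it gives $W=O_3(\delta)$.

\emph{The parameter $a$.} The term $W$ need not be small after the kick, but it is
nearly constant on $\kappa(\An)$. We include that constant in the phase
\[
\xi(\mu)=\Omega\tau+\frac{\beta A^2}{2\mu}+W(A,\pi/2,\mu).
\]
We have $\tau=\mu^{-1}\log(\ve^{-1}-K)$, and the last two terms of $\xi$ are
$O_3(1/\ve)$. It follows that
\[
\frac{d^j\xi}{dm^j}=(-1)^j\,\omega(1-2\rho_2)\,\frac{\log(1/\mu)}{\mu}\,(1+o(1)),
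\qquad 0\le j\le3 .
\]
So $\xi$ is monotone for small $\mu$ and tends to infinity as $\mu\to0$. Define
$\mu_n(a)=\xi^{-1}(2\pi n+a)$. By the formulas for the derivatives of an inverse
function, the first three $a$-derivatives of $m=\log\mu_n(a)$ are $O(\mu)$.

\emph{Convergence.} The kick takes $(x,z)$ to the point $iA(1+\ve ze^{ix})$. With
$\zeta=\log(1+\ve ze^{ix})$, its polar coordinates $(r_1,\theta_1)$ satisfy
\begin{gather*}
\log r_1=\log A+\operatorname{Re}\zeta,\qquad \theta_1=\tfrac\pi2+\operatorname{Im}\zeta,\\
\frac{r_1^2}{2\mu}=\frac{A^2}{2\mu}+Lz\cos x+\frac{L\ve z^2}{2}.
\end{gather*}
Let $(x',z')=T_{a,n}(x,z)$, and let $U'$, $W'$ and $U_1$, $W_1$ be the values of $U$, $W$
at this point and at $(r_1,\theta_1)$. Integrating \eqref{e:lin} over $[0,\tau]$ gives,
modulo $2\pi$ in the second line,
\begin{align}
\log z'+U'&=\operatorname{Re}\zeta-\log(1-K\ve)+U_1,\label{e:z}\\
x'+\tfrac12\beta L\ve z'^2+W'&=a+\beta Lz\cos x+\operatorname{Im}\zeta+\tfrac12\beta L\ve z^2
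+\mathcal E,\label{e:x}
\end{align}
where $\mathcal E=W_1-W(A,\pi/2,\mu)$.

We claim that $\mathcal E=O(\delta)$ in $C^3(\An\times\mathcal J)$. The bound on
$\mathcal E$ itself follows from the mean value theorem, since $\zeta=O(\ve)$ and
$W=O_3(\delta/\ve)$. In a derivative of $\mathcal E$, every term contains as a factor
either a derivative of $\zeta$ in $(x,z)$ or an $a$-derivative of $m$. These are $O(\ve)$,
which proves the claim. Thus the right sides of \eqref{e:z} and \eqref{e:x} equal $0$ and
$a+\beta_0Lz\cos x$, up to $C^3$ errors of size $O(\ve+\delta)$.

Since $U'=O(\delta)$, equation \eqref{e:z} shows that $z'\to1$ uniformly. In particular
$T_{a,n}(\An)\subset\An$. On $\{\frac12\le z'\le2\}$, the left sides of \eqref{e:z} and
\eqref{e:x} equal $\log z'$ and $x'$, up to errors $O(\ve+\delta)$ in $C^3$ as functions
of $(x',z',a)$. The implicit function theorem now gives the asserted convergence. The
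maps are embeddings, being compositions of a translation and a flow map.

\emph{Distortion.} The kick preserves area. The divergence of the vector field is
\[
-2\mu+6r^4g+r^5\partial_rg+r^4\partial_\theta h=-2\mu+O(r^4),
\]
and $\int_0^\tau r^4\,dt=O(\delta)$ along orbits that start in $\kappa(\An)$. The area form
is $s^2z\,dz\,dx$, so Liouville's formula yields
\[
|\det DT_{a,n}(x,z)|=\frac z{z'}\,e^{-2\mu\tau}\,e^{O(\delta)} .
\]
This proves (G2).
\end{proof}

\subsection{Above the threshold: verification of (G1)--(G4)}

Let $\la>\la_*$. Take $v^*$ and $I$ from Theorem~\ref{t:1d}(2), and put $a^*=v^*-\la$ and
$F(x,z,a)=a+\la z\cos x$. Choose an interval $Y$ around $1$ and a parameter interval
around $a^*$, both so small that $F$ maps $R=I\times Y$ into $\inte I$.

For large $n$, Proposition~\ref{p:sing} shows that $T_{a,n}(R)\subset R$ and gives (G1) and
(G2). Theorem~\ref{t:1d}(2) gives (G3). The only critical point in $I$ is $0$, and
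$\partial_zF(0,1,a^*)=\la\ne0$, which is (G4). By Theorem~\ref{t:wy}, for each large $n$ the
map $T_{a,n}$ admits a strange attractor in $R$ for a set of $a$ of positive measure. Let
$\Delta$ be the union of the images of these sets under the diffeomorphisms $\mu_n$. This
proves Theorem~\ref{t:main}(2).

If $\la\le2$, we may assume that $f_{v^*,\la}(\RR)\subset\inte I$. Then
$T_{a,n}^2(\An)\subset R$ for $a$ near $a^*$ and $n$ large. Preimages of null sets under an
embedding are null, so (SA1)--(SA3) hold on all of $\An$. If $\la$ is sufficiently large,
apply Propositions~\ref{p:large} and~\ref{p:sing} with $M=\An$. This proves
Theorem~\ref{t:main}(3).

\subsection{Below the threshold}

Let $\la<\la_*$. Fix $a$, and write $T_\infty=T_{a,\infty}$. We will find an integer $N$
such that, for every map $T:\An\to\An$ sufficiently $C^1$-close to $T_\infty$, all limit
sets of $T^N$ consist of fixed points of $T^N$. By Proposition~\ref{p:sing} and
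compactness of $[0,2\pi]$, this gives the first assertion of Theorem~\ref{t:main}(1).

The set $T_\infty^2(\An)=[a-\la,a+\la]\times\{1\}$ is an embedded arc, because $\la<\pi$. It
contains the chain recurrent set of $T_\infty$, and $T_\infty$ acts on it as
$x\mapsto a+\la\cos x$. Block and Franke~\cite{BF} proved that if the periodic points of a
continuous interval map form a closed set, then every chain recurrent point is periodic.
So by Theorem~\ref{t:1d}(1), the chain recurrent set of $T_\infty$ is a finite set $\Pi$ of
periodic points.

Let $N$ be twice a common multiple of their periods. At each $\mathbf p\in\Pi$, the
derivative $DT_\infty^N$ has eigenvalues $0$ and $\sigma_{\mathbf p}\ge0$. Choose small
disjoint convex neighborhoods $V_{\mathbf p}$ such that
$T_\infty^N(\overline V_{\mathbf p})$ does not meet $\overline V_{\mathbf p'}$ for
$\mathbf p'\ne\mathbf p$. The chain recurrent set is upper semicontinuous in the $C^0$
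topology. Hence, for $T$ close to $T_\infty$, every limit set $\Lambda$ of $T^N$ lies in
$\bigcup V_{\mathbf p}$. Orbits cannot jump between these neighborhoods, so $\Lambda$ lies in a
single $V_{\mathbf p}$. Recall that $T^N(\Lambda)=\Lambda$ and that $T^N|\Lambda$ is chain
recurrent.

If $\sigma_{\mathbf p}<1$, then $T^N$ contracts distances in $V_{\mathbf p}$ in a suitable
norm, and $\Lambda$ is a single point.

If $\sigma_{\mathbf p}\ge1$, choose linear coordinates in which
$DT_\infty^N(\mathbf p)=\operatorname{diag}(\sigma_{\mathbf p},0)$, and use the maximum norm.
We may arrange that when two points of $V_{\mathbf p}$ differ by $D=(D_1,D_2)$, their images
under $T^N$ differ by $(\sigma_{\mathbf p}D_1,0)$ plus an error of norm at most $\|D\|/4$. So
the condition $|D_2|\le|D_1|$ is preserved, and under this condition so is the sign of
$D_1$. If two points of $\Lambda$ had $|D_2|>|D_1|$, their preimages in $\Lambda$ would satisfy
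the same inequality and be at least four times as far apart. Repeating this contradicts
the boundedness of $\Lambda$.

Therefore the first coordinate is injective on $\Lambda$, and it conjugates $T^N|\Lambda$ to
an increasing map of a compact subset of $\RR$. Such a map is chain recurrent only if it is
the identity. This proves the assertion about limit sets.

By Poincar\'e recurrence, every ergodic invariant measure of $T_\mu$ is now carried by a
periodic orbit. So there is no SRB measure, and the topological entropy is zero by the
variational principle. The proof of Theorem~\ref{t:main} is complete. \qed

\end{document}
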